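\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\eps}{\varepsilon}

\title{What Does It Cost Not to Choose $p$?\\ Tight Bounds for Fair Clustering Across All $L_p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair $k$-clustering minimizes the $L_p$ norm of the distances traveled by $r$ groups of clients. We determine the cost of leaving $p$ undecided. For every integer $\beta\ge1$, one set of $\beta k$ facilities is an $r^{1/(2\beta^2)}$-approximation for all $p\in[1,\infty]$ at once, and this ratio is optimal up to an absolute constant. For classical clustering of $n$ points, a constant-factor approximation for all $p$ takes $\Theta(k\sqrt{\log(n/k)})$ facilities, which closes a gap left by Golovin, Gupta, Kumar and Tangwongsan in 2008. For every fixed $\eps>0$, a portfolio of $\Theta(\sqrt{\log r})$ solutions with $(1+\eps)k$ facilities each is necessary and sufficient to contain a $(1+\eps)$-approximation for every $p$. Thus the $\Omega(\log r)$ lower bound of Gupta, Moondra and Singh does not survive any constant slack in the budget. We also answer their question on ordered and symmetric norms: the optimal size of an $\alpha$-approximate facility location portfolio is $r^{\Theta(1/(\alpha\log\alpha))}$, up to logarithmic factors.
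\end{abstract}

\section{Introduction}

A planner who places $k$ clinics must decide how to weigh the distances that different groups of people travel. Their sum rewards efficiency, their maximum protects the group that is worst off, and the $L_p$ norms lie in between. The choice matters: with $r$ groups, every placement may be a factor $\Omega(\sqrt r)$ from optimal for $p=1$ or for $p=\infty$.

There are two established ways to avoid the choice. The first is to open more facilities. For $n$ individual clients, $O(k\log n)$ facilities match the best $k$ facilities up to a constant, in all symmetric monotone norms at once \cite{KK00,GM06}. For $L_p$ norms no better upper bound was known, while the lower bound of Golovin et al.\ \cite{GGKT08} grows only as $(\log n)^{1/3}$.

The second is to offer a \emph{portfolio}, a short list that contains a good solution for each $p$. Gupta, Moondra and Singh \cite{GMS23} introduced this notion and proved that the optimal size is $\Theta(\log r)$ if every solution has at most $k$ facilities. Their polynomial-time portfolio has size $O(\log r)$ too, but opens $4k$ facilities per solution, and there their lower bound does not apply. We study both remedies together:
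\begin{center}
\emph{How do the number of solutions, the number of facilities and the approximation ratio\\ trade off when every $L_p$ norm must be served?}
\end{center}
A solution is \emph{$(\beta,\alpha)$-approximate} if it opens at most $\beta k$ facilities and costs at most $\alpha$ times the optimum with $k$ facilities. We write $\ell=\log_\alpha r$. Table~\ref{tab} summarizes the answers.

\begin{table}[t]
\centering\footnotesize
\caption{Worst-case bounds. Entries marked * hide factors polylogarithmic in $r$.}\label{tab}
\begin{tabular}{|l|l|c|c|}
\hline
Norms & Quantity & Earlier work & This paper\\ \hline
$L_p$ & Facilities in one solution & $O(k\log n)$ \cite{KK00,GM06}; lower & $\Theta(k\sqrt{\log(n/k)})$\\
 & (classical case, fixed $\alpha>1$) & bound of order $(\log n)^{1/3}$ \cite{GGKT08} & \\ \cline{2-4}
 & Ratio of one solution, integer $\beta$ & $\Theta(\sqrt r)$ for $\beta=1$ & $\Theta(r^{1/(2\beta^2)})$\\ \cline{2-4}
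 & Portfolio size, fixed $\alpha,\beta>1$ & $O(\log r)$ \cite{GGKT08,GMS23} & $\Theta(\sqrt{\log r})$\\ \hline
Ordered, & Portfolio size, clustering & $r^{O(1)}$ for fixed $\alpha$ \cite{CS19,GMS25} & $r^{\Theta(1/(\beta\log\alpha))}$ *\\ \cline{2-4}
symmetric & Portfolio size, facility location & $O(\log n)$ at $\alpha=O(\log n)$ \cite{GMS25} & $r^{\Theta(1/(\alpha\log\alpha))}$ *\\ \hline
\end{tabular}
\end{table}

\subsection{Portfolios for $L_p$ Norms}

We begin with a single solution. Its optimal ratio is $r^{1/2},r^{1/8},r^{1/18},\dots$ as the budget grows through $k,2k,3k,\dots$

\begin{result}[One Solution for All $p$, Theorems \ref{thm:single} and \ref{thm:lower}, Corollary \ref{cor:classical}]
For every integer $\beta\ge1$, some set of at most $\beta k$ facilities is an $r^{1/(2\beta^2)}$-approximation for every $L_p$ norm. On some instances no such set achieves a ratio below $\frac13r^{1/(2\beta^2)}-1$. For classical clustering with $2\le k\le n/2$ and any fixed $\alpha>1$, an $\alpha$-approximation for all $p$ takes $\Theta(k\sqrt{\log(n/k)})$ facilities in the worst case.
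\end{result}

Earlier constructions pick a new solution whenever the optimal value changes by a constant factor. We observe that the union of two solutions is good for all norms between theirs, by H\"older's inequality. A new solution is therefore needed only when the convex envelope of $\ln\OPT$, as a function of $1/p$, \emph{bends} by a constant. This happens $O(\sqrt{\log r})$ times.

A union doubles the budget. Our main technical result is that an arbitrarily small constant slack has the same effect.

\begin{result}[Optimal Portfolio Size, Theorems \ref{thm:single}--\ref{thm:lower}]
For all fixed $\alpha,\beta>1$, the worst-case size of a smallest $(\beta,\alpha)$-approximate portfolio for $L_p$ norms is $\Theta(\sqrt{\log r})$. If $\alpha,\beta\ge2$, or if $1<\beta<2$ and $\alpha\ge(90/(\beta-1))^2$, then up to absolute constants this size is
\[
1+\min\left\{\ell,\ \sqrt{\frac{\ell}{\beta(\beta-1)}}\right\}.
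\]
\end{result}

Taking $\beta<1+1/k$ shows that for constant $k$, size $O(\sqrt{\log r})$ is possible with no extra facility at all. The proof constructs a notion of volume for subsets of an arbitrary metric space, and from it a convex substitute for the number of facilities.

\subsection{Larger Norm Classes and Refinements}

The first open question in \cite{GMS23} concerns the size of constant-factor portfolios for ordered and symmetric monotone norms. We show that it is polynomial in $r$, and determine the exponent up to a constant factor.

\begin{result}[Ordered and Symmetric Norms, Theorem \ref{thm:sym}]
For $\alpha\ge4$ and either class, the optimal portfolio size is $r^{\Theta(1/(\beta\log\alpha))}$ for clustering and $r^{\Theta(1/(\alpha\log\alpha))}$ for facility location, up to a factor $O(\log^2r)$. The lower bounds hold for unweighted clients on a line.
\end{result}

To model a growing budget, \cite{GMS23} ask for \emph{refinements}, in which facilities are only added and clusters are only split. They cover all $p$ by $O(\log r\log n)$ refinements, each $(O(1),2^{O(\sqrt{\log n})})$-approximate. We extend Result 1 to all budgets at once.

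\begin{result}[One Refinement for All $p$ and All $k$, Theorem \ref{thm:refine}]
A single refinement is $(O(\sqrt{\log r}),O(1))$-approximate for every $L_p$ norm and every budget. It can be found in polynomial time.
\end{result}

Results 1--3 are about existence. Appendix~\ref{app:poly} gives polynomial-time versions that lose constant factors, such as a $(1+\eps,O(\eps^{-3}))$-approximate portfolio of size $O(\sqrt{(\log r)/\eps})$ for $L_p$ norms.

\paragraph{Outline.} Sections \ref{sec:related} and \ref{sec:prelim} cover related work and notation. Sections \ref{sec:upper} and \ref{sec:slack} prove the upper bounds for $L_p$ norms, and Section \ref{sec:lower} matches them. Section \ref{sec:sym} treats ordered and symmetric norms, Section \ref{sec:refine} treats refinements, and Section \ref{sec:conclusion} lists open questions.

\section{Related Work}\label{sec:related}

Simultaneous approximation for clustering goes back to Kumar and Kleinberg \cite{KK00} and Goel and Meyerson \cite{GM06}. The best earlier guarantee that we know for $L_p$ norms is the one for all symmetric norms: $O(k\log n/\eps)$ facilities with ratio $1+\eps$, or $3+\eps$ in polynomial time \cite{GM06,GMS25}. Chakrabarty and Swamy \cite{CS19} give a constant-factor approximation with exactly $k$ facilities for any one symmetric monotone norm of the client distances. Alamdari and Shmoys \cite{AS17} consider the pair $p\in\{1,\infty\}$, and \cite{MV21,CMV22} study a fixed norm of group costs. The recent work \cite{GJ26} varies the norm that defines the metric, which is a different question.

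Portfolios for ordered and symmetric norms are studied in \cite{GMS25}, which proves an $r^{\Omega(1/\log\log r)}$ lower bound for general sets of vectors and gives an $O(\log n)$-approximate facility location portfolio of size $O(\log n)$. Other classes of objectives appear in \cite{GMS25b}.

Several ingredients have precedents. The square-root rate for approximating a convex curve by chords is classical \cite{Dud74,Rot92} and has been used for convex Pareto sets \cite{DY08}. Charging changes among the top $k$ items to convex chains is familiar from $k$-levels \cite{Dey98}. Our volume is inspired by Feige's volumes of metric spaces \cite{Fei00} and by volume sampling \cite{DRVW06}, although its definition is different. Hard instances with quadratically growing exponents appear in \cite{GGKT08,GMS23}. Rounding top-$t$ sums to get polynomially many types follows \cite{CS19,GMS25}.

For a single objective, constant-factor hierarchical clusterings are known \cite{DL05,Pla06,LNRW10}. Those constructions depend on the objective. To serve all $p$ we use nested nets, as in \cite{KL04}, and obtain a guarantee for each client.

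\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{GMS23}. There are $n$ clients in a metric space $(X,d)$, several of which may share a location, and facilities may open at any client. Client $j$ has membership $\mu_{j,s}\ge0$ in group $s\in[r]$, where $r\ge2$. For $y\in\R^X_{\ge0}$, let $\mu(y)\in\R^r$ have coordinates $\sum_j\mu_{j,s}y_j$. For nonempty $F\subseteq X$, let $d_F=(d(j,F))_{j\in X}$, and write $g(F)=g(\mu(d_F))$ for a norm $g$.

\emph{Fair $k$-clustering} minimizes $g(F)$ subject to $|F|\le k$. \emph{Fair facility location} minimizes $c(F)+g(F)$ for given nonnegative opening costs $c$. An instance is \emph{classical} if $r=n$ and $\mu$ is the identity.

\begin{definition}[Portfolios]
A family of facility sets is a $(\beta,\alpha)$-approximate portfolio for a class of norms if it contains a $(\beta,\alpha)$-approximate solution for each norm in the class. For facility location, $\alpha$-approximate portfolios are defined in the same way.
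\end{definition}

Inequalities, minima, products and powers of vectors are coordinatewise. We put $L=\ln r$ and index the $L_p$ norms by $\theta=1/p\in[0,1]$:
\[
N_\theta(y)=\|\mu(y)\|_{1/\theta},\qquad N_\theta(F)=N_\theta(d_F),\qquad \OPT(\theta)=\min_{|F|\le k}N_\theta(F).
\]
We assume $\OPT(\theta)>0$, since a solution of cost zero is optimal for every norm. Each $N_\theta$ is monotone, homogeneous and subadditive. For $0\le a\le b\le1$ and $\lambda\in[0,1]$,
\begin{align}
N_a(y)\le N_b(y)&\le r^{\,b-a}N_a(y),\label{eq:slope}\\
N_{(1-\lambda)a+\lambda b}(y^{1-\lambda}z^\lambda)&\le N_a(y)^{1-\lambda}N_b(z)^\lambda.\label{eq:holder}
\end{align}
The first is the usual comparison of $L_p$ norms. The second is H\"older's inequality, applied once within each group and once across groups. By \eqref{eq:slope}, $\ln\OPT$ has \emph{slopes in $[0,L]$}, meaning that all its difference quotients lie there.

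\begin{fact}\label{fact:chord}
If a convex function has slopes in $[\kappa,\kappa']$ on $[a,b]$, then its chord over $[a,b]$ exceeds it by at most $(\kappa'-\kappa)(b-a)/4$.
\end{fact}
Indeed, the excess at $\theta$ is $(\theta-a)(b-\theta)/(b-a)$ times the difference between the average slopes on $[\theta,b]$ and $[a,\theta]$.

\section{Upper Bounds from Unions of Solutions}\label{sec:upper}

In this section we prove the upper bounds in Result 1, and those in Result 2 for $\beta\ge2$.

\begin{theorem}\label{thm:single}
Consider any instance of fair $k$-clustering.
\begin{enumerate}
\item[(a)] For every integer $\beta\ge1$ there is a set $F$ with $|F|\le\beta k$ and $N_\theta(F)\le r^{1/(2\beta^2)}\OPT(\theta)$ for all $\theta\in[0,1]$.
\item[(b)] For all $\beta\ge2$ and $\alpha>1$ there is a $(\beta,\alpha)$-approximate portfolio for $L_p$ norms of size $O(1+\sqrt\ell/\beta)$.
\end{enumerate}
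\end{theorem}

We need to approximate a convex function using only its breakpoints, since only these will correspond to solutions.

\begin{lemma}\label{lem:knots}
Let $\psi$ be convex and piecewise linear on $[0,1]$ with slopes in $[0,L]$, and count $0$ and $1$ among its breakpoints. For every integer $\beta\ge1$ there are breakpoints $a_1<\dots<a_m$ with $m\le\beta$ such that $\hat\psi\le\psi+L/(2\beta^2)$. Here $\hat\psi$ agrees with $\psi$ at each $a_i$, is constant on $[0,a_1]$, is linear on each $[a_i,a_{i+1}]$, and has slope $L$ on $[a_m,1]$.
\end{lemma}

\begin{proof}
Put $\delta=L/(2\beta^2)$. We use a greedy rule, \textsc{LongestChord}. Let $a_1$ be the last breakpoint with $\psi(a_1)\le\psi(0)+\delta$. Given $a_i$, stop if $\psi(a_i)+L(1-a_i)\le\psi(1)+\delta$. Otherwise let $a_{i+1}>a_i$ be the last breakpoint for which the chord over $[a_i,a_{i+1}]$ is at most $\psi+\delta$. Since $\psi(\theta)\ge\max\{\psi(0),\psi(1)-L(1-\theta)\}$, we have $\hat\psi\le\psi+\delta$ when the rule stops.

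Suppose that it reaches $a_\beta$ and does not stop. For $i\le\beta$, let $a_i^+$ be the breakpoint following $a_i$, and let $\kappa_i$ be the slope on $[a_i,a_i^+]$. The greedy choices, Fact~\ref{fact:chord} and the failed stopping test give
\[
\kappa_1a_1^+>\delta,\qquad (\kappa_i-\kappa_{i-1})(a_i^+-a_{i-1})>4\delta\quad(2\le i\le\beta),\qquad (L-\kappa_\beta)(1-a_\beta)>\delta.
\]
In these $\beta+1$ products, the first factors sum to $L$ and the second factors sum to $1+\sum_i(a_i^+-a_i)\le2$. Adding the square roots and using Cauchy--Schwarz gives $2\beta\sqrt\delta<\sqrt{2L}$, which contradicts the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Fix an integer $M$, and let $\psi$ be the lower convex envelope of the points $(i/M,\ln\OPT(i/M))$, $0\le i\le M$. Its slopes lie in $[0,L]$, it equals $\ln\OPT$ at its breakpoints, and $\psi\le\ln\OPT+L/M$ everywhere. Apply Lemma~\ref{lem:knots}, let $F_i$ be optimal at $a_i$, and put $F_{m+1}=F_m$.

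By \eqref{eq:slope}, $\ln N_\theta(F_1)\le\hat\psi(\theta)$ on $[0,a_1]$ and $\ln N_\theta(F_m)\le\hat\psi(\theta)$ on $[a_m,1]$. Since $d_{F_i\cup F_{i+1}}\le d_{F_i}^{1-\lambda}d_{F_{i+1}}^\lambda$, inequality \eqref{eq:holder} gives $\ln N_\theta(F_i\cup F_{i+1})\le\hat\psi(\theta)$ on $[a_i,a_{i+1}]$. Hence
\begin{equation}\label{eq:pairs}
\min_{i\le m}N_\theta(F_i\cup F_{i+1})\le r^{1/(2\beta^2)+1/M}\,\OPT(\theta)\quad\text{for all }\theta.
\end{equation}
Some sequence $(F_1,\dots,F_m)$ occurs for infinitely many $M$, and it satisfies \eqref{eq:pairs} without the term $1/M$. Its union proves (a).

For (b), take such a sequence with $\lceil\sqrt{\ell/2}\,\rceil$ in place of $\beta$, so that the ratio is at most $\alpha$. Cut it into blocks of at most $\lfloor\beta\rfloor$ consecutive sets, with adjacent blocks sharing one set, and output the union of each block.
\end{proof}

\begin{corollary}\label{cor:classical}
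For a classical instance with $k\le n/2$ and any $\alpha>1$, some set of at most $2k\big\lceil\sqrt{\frac12\log_\alpha(n/k)}\,\big\rceil$ facilities is an $\alpha$-approximation for all $L_p$ norms.
\end{corollary}

\begin{proof}
For $|F|\le k$, let $y_F$ be $d_F$ truncated at its $(k+1)$-st largest entry, and let $F^+$ be $F$ together with its $k$ farthest clients. Then $d_{F^+}\le y_F\le d_F$, so we may assume $y_F\ne0$. Scale $y=y_F$ to have maximum $1$. At least $k$ entries equal $1$, so for $p\ge q$ we have $1\le\frac1k\sum_jy_j^p\le\frac1k\sum_jy_j^q$. Therefore $k^{-\theta}N_\theta(y_F)$ is nondecreasing in $\theta$, and it satisfies \eqref{eq:slope} with $n/k$ in place of $r$. The factor $k^{-\theta}$ does not affect \eqref{eq:holder}. Repeat the proof above with $k^{-\theta}N_\theta(y_F)$ as the cost of $F$ and $L=\ln(n/k)$, and open $\bigcup_iF_i^+$.
\end{proof}

\section{Upper Bounds with Small Budget Slack}\label{sec:slack}

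We now obtain size $O(\sqrt{\log r})$ without doubling the budget.

\begin{theorem}\label{thm:slack}
For $0<\eps\le1$, every instance of fair $k$-clustering has the following portfolios for $L_p$ norms:
\begin{enumerate}
\item[(a)] a $(1+\eps,\alpha)$-approximate portfolio of size $O(1+\sqrt{\ell/\eps})$, for every $\alpha\ge(90/\eps)^2$;
\item[(b)] a $(1+\eps,1+\eps)$-approximate portfolio of size $O(\eps^{-3/2}\log(2/\eps)\sqrt{\log r})$.
\end{enumerate}
\end{theorem}

\subsection{Proof Idea}

In a uniform metric, leaving location $i$ closed has a log-convex cost $w_i(\theta)$, and it is natural to open the $k$ costliest locations. The sum of the $k$ largest values $\ln w_i(\theta)$ is convex with slopes in $[0,kL]$. It bends by $\Omega(\eps k)$ whenever $\eps k$ of these locations are clearly overtaken, and this can happen only $O(\sqrt{L/\eps})$ times.

In a general metric there is no such list of locations. Instead we give each client a target distance $\rho_j$ and define a potential $P(\rho)$, convex in $\ln\rho$. Its rate of growth as all targets shrink plays the role of the number of facilities. Throughout this section we merge clients at the same location and add their memberships.

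\subsection{Volumes in Metric Spaces}

Adding a vertex to a simplex multiplies its volume, up to normalization, by the height of that vertex. The next lemma gives the logarithm of a similar quantity in any metric.

\begin{lemma}\label{lem:volume}
There is a function $\omega$ on nonempty subsets of $X$, zero on singletons, such that for all $S\neq\emptyset$ and $j\notin S$,
\[
\ln d(j,S)\le\omega(S\cup\{j\})-\omega(S)\le\ln d(j,S)+2.
\]
\end{lemma}

\begin{proof}
For $t>0$, let $h_t(S)$ be the length of a shortest Hamiltonian path on $S$ in the metric $\min\{1,d/t\}$. Define
\[
\omega(S)=\int_0^\infty\big(h_t(S)-(|S|-1)\mathbf 1[t\le1]\big)\,\frac{dt}t.
\]
The integrand vanishes for small $t$ and is $O(t^{-2})$ for large $t$. Let $\delta=d(j,S)$ and $\Delta_t=h_t(S\cup\{j\})-h_t(S)$. For $t\le\delta$, every edge at $j$ has length $1$. Appending $j$ to a path costs $1$, and shortcutting $j$ saves at least $1$, so $\Delta_t=1$. For $t>\delta$, shortcutting $j$ gives $\Delta_t\ge0$, and inserting $j$ next to its nearest point gives $\Delta_t\le2\delta/t$. Thus $\omega(S\cup\{j\})-\omega(S)=\ln\delta+\int_\delta^\infty\Delta_t\,dt/t$, and the last integral lies in $[0,2]$.
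\end{proof}

For $\rho\in\R^X_{>0}$, define
\[
A_S(\rho)=\omega(S)-\sum_{j\in S}\ln\rho_j,\qquad P(\rho)=\max_{S\ne\emptyset}A_S(\rho).
\]
Each $A_S$ is affine in $\ln\rho$, so $P$ is convex in $\ln\rho$. Moving $\rho$ toward the distances of a solution with $k$ facilities raises $P$ at rate at most $k$:

\begin{lemma}\label{lem:path}
Let $|F|\le k$ and $\rho(t)=e^{-t}\rho+15(1-e^{-t})d_F$. Then $P(\rho(t))\le P(\rho)+kt$ for all $t\ge0$.
\end{lemma}

\begin{proof}
$P(\rho(t))$ is a maximum of finitely many smooth functions. Its right derivative therefore equals $\sum_{j\in S}\big(1-15d(j,F)/\rho_j(t)\big)$ for some $S$ that attains the maximum at $t$. Deleting a point from $S$ does not increase $A_S(\rho(t))$. By Lemma~\ref{lem:volume}, distinct $j,j'\in S$ thus satisfy $d(j,j')\ge e^{-2}\max\{\rho_j(t),\rho_{j'}(t)\}$. Since $2/15<e^{-2}$, two points with positive terms in the sum cannot share a nearest facility in $F$. So at most $k$ terms are positive, and each is at most $1$.
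\end{proof}

\subsection{One Solution per Flat Interval}\label{sec:flat}

Fix a parameter $T\ge1$, and put $K=(1+\eps/2)k$ and $\eta=\eps kT/4$. If at most $K$ points have a positive membership, we open them all and are done. Otherwise define
\[
\Phi(\theta)=\inf_{\rho>0}\ \big(P(\rho)+K\ln N_\theta(\rho)\big).
\]
This is finite. Indeed, a point with a positive membership has $\rho_j\le C\,N_\theta(\rho)$, where $C$ depends only on the instance. Taking $S$ to consist of $m$ such points shows that $P+m\ln N_\theta$ is bounded below for $m=\lfloor K\rfloor$ and $m=\lfloor K\rfloor+1$, and we average the two bounds. By \eqref{eq:holder} and the convexity of $P$, the expression being minimized is jointly convex in $(\theta,\ln\rho)$. Hence $\Phi$ is convex. By \eqref{eq:slope}, its slopes lie in $[0,KL]$.

Call $[a,b]$ \emph{flat} if the chord of $\Phi$ over it exceeds $\Phi$ by at most $\eta/2$. For a flat interval, choose $\rho^a$ and $\rho^b$ within $\eta/2$ of the infima at $a$ and $b$. For $\theta=(1-\lambda)a+\lambda b$, put
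\[
\rho^\theta=(\rho^a)^{1-\lambda}(\rho^b)^\lambda,\qquad \chi(\theta)=(1-\lambda)\ln N_a(\rho^a)+\lambda\ln N_b(\rho^b).
\]
Then $N_\theta(\rho^\theta)\le e^{\chi(\theta)}$ by \eqref{eq:holder}, and flatness gives
\begin{equation}\label{eq:flat}
(1-\lambda)P(\rho^a)+\lambda P(\rho^b)+K\chi(\theta)\le P(\rho)+K\ln N_\theta(\rho)+\eta\quad\text{for every }\rho>0.
\end{equation}
Let $\loss_a(S)=P(\rho^a)-A_S(\rho^a)\ge0$, and define $\loss_b(S)$ likewise. Each of the next three lemmas substitutes one vector $\rho$ into \eqref{eq:flat}.

\begin{lemma}\label{lem:level}
For every $\theta$ in a flat interval, $e^{\chi(\theta)}\le\frac{90e^T}{\eps T}\OPT(\theta)$.
\end{lemma}

\begin{proof}
Let $F$ be optimal at $\theta$, and take $\rho=e^{-T}\rho^\theta+15(1-e^{-T})d_F$. By Lemma~\ref{lem:path} and convexity, $P(\rho)\le(1-\lambda)P(\rho^a)+\lambda P(\rho^b)+kT$. Also $N_\theta(\rho)\le e^{\chi(\theta)-T}+15\,\OPT(\theta)$. So \eqref{eq:flat} gives
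\[
\frac{\eps kT}4=(K-k)T-\eta\le K\ln\big(1+15e^{T-\chi(\theta)}\OPT(\theta)\big)\le\frac{45k}2\,e^{T-\chi(\theta)}\OPT(\theta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:merge}
For every flat interval there is a set $F_0$ with $|F_0|\le(1+\eps)k$ and $d_{F_0}\le e^T\min\{\rho^a,\rho^b\}$. In particular, $N_\theta(F_0)\le e^{T+\chi(\theta)}$ throughout the interval.
\end{lemma}

\begin{proof}
Let $\theta$ be the midpoint, take $\rho=e^{T/2}\rho^\theta$, and let $S$ attain $P(\rho)$. Then $2P(\rho)=A_S(\rho^a)+A_S(\rho^b)-T|S|$, so \eqref{eq:flat} gives
\[
|S|+\frac{\loss_a(S)+\loss_b(S)}T\le K+\frac{2\eta}T=(1+\eps)k.
\]
Starting from $S$, repeatedly add a point $j$ whose distance to the current set exceeds $e^T\rho^a_j$. By Lemma~\ref{lem:volume}, each addition lowers $\loss_a$ by more than $T$, so there are at most $\loss_a(S)/T$ additions. Do the same for $b$, again starting from $S$. Let $F_0$ be the union of the two resulting sets.
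\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slack}(a)]
Let $h=\lceil\sqrt{3L/(\eps T)}\,\rceil$. Cut $[0,1]$ at the multiples of $1/h$ and where the slope of $\Phi$ passes a multiple of $KL/h$. This gives at most $2h$ intervals. They are flat by Fact~\ref{fact:chord}, because $KL/(4h^2)\le\eta/2$. By Lemmas \ref{lem:level} and \ref{lem:merge}, each has one set of at most $(1+\eps)k$ facilities with ratio at most $90e^{2T}/(\eps T)$ throughout. Take $T=\frac14\ln\alpha$.
\end{proof}

\subsection{Reducing the Ratio to $1+\eps$}

Now fix $T=1$. Where $F_0$ is not good enough, we repair an optimal solution so that it stays nearly optimal and is also reasonable at both ends of the interval. Convexity then forces its cost to vary slowly. The following lemma is proved in Appendix~\ref{app:repair}.

\begin{lemma}\label{lem:repair}
Let $\theta$ lie in the middle third of a flat interval $[a,b]$, and suppose $\OPT(\theta)\le e^{1+\chi(\theta)}$. Then for $\Lambda=(2/\eps)^{O(1)}$ there is a set $F$ with
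\[
|F|\le(1+O(\eps))k,\qquad N_\theta(F)\le(1+O(\eps))\OPT(\theta),\qquad d_F\le\Lambda\min\{\rho^a,\rho^b\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:slack}(b)]
Let $3I$ be the interval with the same center as $I$ and three times its length. Call a dyadic interval $I$ \emph{good} if $|I|\le1/L$, or if $3I$ lies in $[0,1]$ and is flat. If a bad interval of length $w$ contains neither $0$ nor $1$, then by Fact~\ref{fact:chord} the slope of $\Phi$ grows by $\Omega(\eta/w)$ inside $3I$. The interiors of these triples cover each point at most three times. So at most $2+\min\{1/w,O(Lw/\eps)\}$ intervals of length $w$ are bad. Summing over dyadic $w>1/L$ gives $O(\sqrt{L/\eps})$ bad intervals. Halving bad intervals repeatedly therefore partitions $[0,1]$ into $O(\sqrt{L/\eps})$ good ones.

Cut each good interval $I$ into $H=\lceil\eps^{-1}\ln(2/\eps)\rceil$ equal pieces. We find one $(1+O(\eps),1+O(\eps))$-approximate solution for each piece; rescaling $\eps$ then finishes the proof. If $|I|\le1/L$, an optimum at the right end of the piece suffices by \eqref{eq:slope}.

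Otherwise let $[a,b]=3I$. Let $\nu$ be the minimum of $\ln\OPT-\chi$ on the piece, attained at $\theta$. If $\nu\ge1$, the set $F_0$ of Lemma~\ref{lem:merge} costs at most $\OPT$ on the whole piece. If $\nu<1$, take $F$ from Lemma~\ref{lem:repair}. The function $u(t)=\ln N_t(F)-\chi(t)$ is convex, with $u(a),u(b)\le\ln\Lambda$ and $u(\theta)\le\nu+O(\eps)$. (If $F$ has cost zero there is nothing to prove.) Lemma~\ref{lem:level} gives $|\nu|=O(\log(2/\eps))$. Both $a$ and $b$ are at distance at least $|I|$ from $\theta$. So for every $t$ in the piece,
\[
u(t)\le\nu+O(\eps)+\frac{\ln\Lambda+|\nu|}H\le\ln\OPT(t)-\chi(t)+O(\eps).\qedhere
\]
\end{proof}

\section{Lower Bounds for $L_p$ Norms}\label{sec:lower}

One family of vectors matches the upper bounds of the last two sections.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] For every $r$ and integer $\beta\ge1$, there is an instance on which every set of at most $\beta k$ facilities has ratio at least $\frac13r^{1/(2\beta^2)}-1$ for some $L_p$ norm.
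\item[(b)] For all $r$, $\alpha\ge2$ and $\beta\ge1$, there is an instance on which every $(\beta,\alpha)$-approximate portfolio for $L_p$ norms has size $\Omega(\min\{\ell,\sqrt{\ell/(\beta(\beta-1))}\})$.
\item[(c)] For all $\alpha>1$ and $2\le k\le n/2$, there is a classical instance on the line on which any one $\alpha$-approximation for all $L_p$ norms opens $\Omega(k\sqrt{\log_{2\alpha}(n/k)})$ facilities.
\end{enumerate}
\end{theorem}

\begin{proof}
Take integers $B\ge2$ and $q,h\ge1$, and let $m=qh$. For $0\le i\le m$, let the vector $z_i$ have $B^{2hi}$ coordinates, each equal to $B^{-i^2/q}$. There are at most $2B^{2qh^2}$ coordinates in total. At $\theta_j=j/m$,
\begin{equation}\label{eq:blocks}
\|z_i\|_{1/\theta_j}=B^{(j^2-(i-j)^2)/q}.
\end{equation}
For (a) and (b), take locations $0,\dots,m$ at mutual distance $1$. Location $i$ holds $B^{2hi}$ clients, each alone in its group, with membership $B^{-i^2/q}$. Empty groups bring the total to $r$. The group distance vector of a solution is the concatenation of the $z_i$ over its closed locations, padded with zeros.

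\emph{(a)} Let $k=q=1$, $h=\beta$ and $B=\lfloor(r/2)^{1/(2\beta^2)}\rfloor$; the claim is vacuous if $B<2$. Opening location $j$ shows that $\OPT(\theta_j)\le2B^{j^2}/(B-1)$. A set of $\beta$ facilities leaves some location $j$ closed, and pays at least $B^{j^2}$ at $\theta_j$. The ratio is at least $(B-1)/2\ge\frac13r^{1/(2\beta^2)}-1$.

\emph{(b)} Let $B=\lceil2\alpha\rceil$ and $\ell'=\frac12\log_B(r/2)$. If $\ell'<32$, then $\ell=O(1)$ and the claim is trivial. Otherwise $\ell'=\Theta(\ell)$, and we set
\[
q=\big\lceil\min\{1/(\beta-1),\ \ell'/32\}\big\rceil,\qquad h=\lfloor\sqrt{\ell'/q}\rfloor\ge4,\qquad k=2q+1.
\]
For $q\le j\le m-q$, let $W_j=\{i:|i-j|\le q\}$. By \eqref{eq:blocks}, opening $W_j$ costs at most $2B^{j^2/q-q}/(B^2-1)$ at $\theta_j$, while closing any location of $W_j$ costs at least $B^{j^2/q-q}$. So an $\alpha$-approximation at $\theta_j$ contains $W_j$. The union of $t$ distinct windows $W_j$ has at least $k+t-1$ locations. One solution therefore contains at most $(\beta-1)k+1\le3\beta$ windows, and the portfolio has size at least
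\[
\frac{m-2q+1}{3\beta}=\Omega\left(\frac{\sqrt{\ell q}}\beta\right).
\]
If the minimum defining $q$ is $1/(\beta-1)$, then $q\ge\beta/(2(\beta-1))$. Otherwise $\beta\le2$ and $q=\Omega(\ell)$. Both cases give the claim.

\emph{(c)} Let $B=\lceil8\alpha\rceil+2$, $q=1$, $m=h=\big\lfloor\sqrt{\frac12\log_B(n/k)}\big\rfloor$ and $c=\lfloor k/2\rfloor$. For each copy $u\in[c]$ and $0\le i\le m$, place $B^{2mi}$ clients at $3u+B^{-i^2}$, called location $i$ of copy $u$. Put any remaining clients at location $m$ of the first copy. We claim that more than $c(m+1)/2$ facilities are needed. For $m=0$ this holds because the optimum is zero.

For $m\ge1$, opening locations $j$ and $m$ in every copy gives $\OPT(\theta_j)\le2c^{\theta_j}B^{j^2}/(B-1)$. With at most $c(m+1)/2$ facilities, some location $j$ is closed in at least $c/2$ copies. Its clients there travel at least $B^{-j^2}/2$, so the cost at $\theta_j$ is at least $c^{\theta_j}B^{j^2}/4$. The ratio is at least $(B-1)/8>\alpha$.
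\end{proof}

\section{Ordered and Symmetric Norms}\label{sec:sym}

For $v\in\R^r_{\ge0}$ and real $t\ge1$, let $\Top_t(v)=\max\{w\cdot v:w\in[0,1]^r,\ \|w\|_1\le t\}$. \emph{Ordered norms} are the nonzero nonnegative combinations of $\Top_1,\dots,\Top_r$. Write $u\preceq v$ if $\Top_t(u)\le\Top_t(v)$ for all $t\in[r]$. By majorization, this implies $g(u)\le g(v)$ for every symmetric monotone norm $g$ (see \cite{GM06,GMS25}). In facility location the scale of $g$ matters. We normalize $g(1,0,\dots,0)=1$, so that $\|v\|_\infty\le g(v)\le\|v\|_1$, as holds for the norm classes in \cite{GMS23}.

\begin{theorem}\label{thm:sym}
Let $\alpha\ge4$ and $\beta\ge1$. For symmetric monotone norms,
\begin{enumerate}
\item[(a)] fair $k$-clustering has $(\beta,\alpha)$-approximate portfolios of size $O(1+\ell)\cdot2^{O(\ell/\beta)}$;
\item[(b)] fair facility location has $\alpha$-approximate portfolios of size $O(\log^2r)\cdot2^{O(\ell/\alpha)}$.
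\end{enumerate}
Sizes $2^{\Omega(\ell/\beta)-O(1)}$ and $2^{\Omega(\ell/\alpha)-O(1)}$, respectively, are necessary. This holds even for ordered norms, classical instances on the line, and uniform opening costs.
\end{theorem}

The upper bounds come from a counting argument: merging $\beta$ solutions takes the $\beta$-th root of the number of types.

\begin{lemma}\label{lem:root}
Let $V\subseteq\R^r_{\ge0}$ be finite and nonempty, let $\alpha>1$, and let $\beta\ge1$ be an integer. There is a list of $O(1+\ell)\cdot16^{\ell/\beta}$ vectors, each the minimum of at most $\beta$ members of $V$, such that every $v\in V$ has a listed $u\preceq\alpha v$.
\end{lemma}

\begin{proof}
List a vector $v_0\in V$ of least $L_\infty$ norm. It handles every $v$ with $\|v\|_\infty\ge r\|v_0\|_\infty$, so discard those. Let $a=\sqrt\alpha$ and $m=\lceil2\ell\rceil$. The \emph{profile} of $v$ is the sequence $h_v(i)=\lceil\log_a\Top_{a^i}(v)\rceil$, $0\le i\le m$. Its first entry takes one of $m+1$ fixed values, and its increments are $0$ or $1$. The set $\mathcal H$ of all such sequences is closed under minima, and $|\mathcal H|\le4^m$.

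Let $U$ be the set of profiles not yet handled. Some $h\in\mathcal H$ is the minimum of at least $|U|^\beta/4^m$ tuples in $U^\beta$. Every entry of these tuples is at least $h$, so at least $4^{-m/\beta}|U|$ members of $U$ are at least $h$. List the minimum $u$ of $\beta$ vectors whose profiles form one of these tuples. If $h_v\ge h$ and $a^i\le t<a^{i+1}$, then
\[
\Top_t(u)\le a\,\Top_{a^i}(u)\le a^{h(i)+1}\le a^2\,\Top_{a^i}(v)\le\alpha\,\Top_t(v).
\]
So $u$ handles all these profiles. After at most $1+2m\cdot4^{m/\beta}$ rounds, $U$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
For (a), apply Lemma~\ref{lem:root} with $\lfloor\beta\rfloor$ to $\{\mu(d_F):|F|\le k\}$. Replace each listed minimum by the union of the corresponding sets, whose group distance vector is no larger.

For (b), let $Z$ be the optimal value for $L_\infty$. The optimal value $Z_g$ for $g$ lies in $[Z,rZ]$. For $0\le i\le\lceil\log_2r\rceil$, apply the lemma with parameters $\alpha/2$ and $\lfloor\alpha/4\rfloor$ to the sets with $c(F)\le2^iZ$. An optimum for $g$ belongs to one of these families with $2^iZ\le2Z_g$. The union that handles it has opening cost at most $\alpha Z_g/2$ and access cost at most $\alpha Z_g/2$.

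For the lower bounds, put $b=2\beta$ for clustering and $b=5\alpha$ for facility location. Let $B=\lceil20\alpha\rceil+1$, $m=\lfloor\frac12\log_B(r/2)\rfloor$ and $q=\lfloor m/(16b)\rfloor$. We show that $2^q$ solutions are needed, and may assume $q\ge1$. For $i\in[m]$, place $B^{2i}$ clients at the point $B^{-i}$, called location $i$. Place the remaining clients at the origin. Use the budget $k=q+1$, or the uniform opening cost $1/(B-1)$. For each $I\subseteq[m]$ of size $q$, define the normalized ordered norm
\[
g_I=\Big(1-\sum_{j\in I}B^{-j}\Big)\Top_1+\sum_{j\in I}B^{-j}\,\Top_{B^{2j}}.
\]
Open $I$ and the origin. A closed location $i$ contributes at most $B^{-|i-j|}$ to the term indexed by $j$. The access cost is therefore at most $1/B+2q/(B-1)\le3q/(B-1)$, and the facility location cost is at most $5q/(B-1)$.

On the other hand, if a solution $F$ leaves $j\in I$ closed, the term indexed by $j$ is at least $1/2$. So in both problems, a solution that serves $g_I$ has $|I\setminus F|\le q/2$ and $|F|\le bq\le m/16$. For a fixed $F$ of this size and a uniformly random $I$,
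\[
\Pr\big[\,|I\cap F|\ge q/2\,\big]\le2^q\cdot16^{-q/2}=2^{-q}.\qedhere
\]
\end{proof}

\section{Refinements}\label{sec:refine}

A \emph{refinement} \cite{GMS23} consists of sets $F_0\subseteq F_1\subseteq\cdots$ and assignments $\Pi_t:X\to F_t$, such that clients that share a facility under $\Pi_t$ also share one under $\Pi_{t-1}$. Client $j$ pays $d(j,\Pi_t(j))$ at time $t$.

\begin{theorem}\label{thm:refine}
One can find in polynomial time a refinement whose solution at time $\lceil\log_2k\rceil$ is $(O(\sqrt{\log r}),O(1))$-approximate for every $L_p$ norm, for every budget $k$.
\end{theorem}

The factor $\sqrt{\log r}$ is optimal by Theorem~\ref{thm:lower}(c). The theorem rests on a lemma that makes assignments nested at a constant cost to each client.

\begin{lemma}\label{lem:nest}
Given nonempty sets $G_0\subseteq G_1\subseteq\cdots\subseteq X$, one can find in polynomial time partitions $\mathcal C_0,\mathcal C_1,\dots$ of $X$, each refining the previous one, and a center in each part. They satisfy $|\mathcal C_t|\le6|G_t|$, and every client $j$ is within $43\,d(j,G_t)$ of its center in $\mathcal C_t$.
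\end{lemma}

\begin{proof}
Merge clients at the same location, and scale so that all distances exceed $1$. Order $X$ so that each $G_t$ is a prefix. Let $Y_0=X$. Form $Y_i$ by scanning $Y_{i-1}$ in order and keeping each point that is farther than $4^i$ from those already kept. Every point $j$ is within $\frac43\cdot4^i$ of a point of $Y_i$ that is no later than $j$.

Build a tree on the nodes $(f,i)$ with $f\in Y_i$, up to the first level with a single node. The parent of $(f,i-1)$ is $(f',i)$, where $f'$ is the earliest point of $Y_i$ within $4^{i+1}$ of $f$. It is no later than $f$. A \emph{segment} is a maximal path of nodes with the same point. At time $t$, client $j$ climbs from $(j,0)$ to the first node whose point is in $G_t$, and joins the segment of that node. This defines $\mathcal C_t$. Two clients in one part meet no point of $G_{t-1}$ before their segment and follow the same path after it. So $\mathcal C_t$ refines $\mathcal C_{t-1}$.

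\emph{Distances.} Let $j_i$ be the point at level $i$ above $j$. Then $d(j,j_i)<\frac{16}3\cdot4^i$. Suppose $j\notin G_t$, and let $i\ge1$ be least with $d(j,G_t)\le4^i$. If the tree has a level $i$, some point of $Y_i\cap G_t$ is within $(\frac43+1+\frac43)4^i<4^{i+1}$ of $j_{i-1}$, so $j_i\in G_t$. The point at the root is also in $G_t$. Either way the climb stops by level $i$, at a point $f$ with $d(j,f)\le\frac{64}3d(j,G_t)$. As the center of a part, choose its client nearest to $f$. This at most doubles each distance.

\emph{Number of parts.} Let $n_i=|Y_i\cap G_t|$. Consider a segment with point $f\in G_t$ that does not contain the root. It ends at a node $(f,i)$ whose parent has a point $f'\ne f$, with $f'\in Y_i\cap G_t$ and $d(f,f')\le4^{i+2}$. Fix $i$. At most $n_i-n_{i+3}$ such points $f$ lie outside $Y_{i+3}$. For those in $Y_{i+3}$, the points $f'$ are distinct and lie outside $Y_{i+3}$, by the separation of $Y_{i+3}$. So there are at most $n_i-n_{i+3}$ of these as well. Hence $|\mathcal C_t|\le1+2\sum_i(n_i-n_{i+3})\le1+6(|G_t|-1)$.
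\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refine}]
For each budget $2^t$, the polynomial-time version of Theorem~\ref{thm:single}(a) gives $O(2^t\sqrt{\log r})$ facilities that are $O(1)$-approximate for all $p$. Let $G_t$ be the union of these sets up to index $t$, and apply Lemma~\ref{lem:nest}. Let $\Pi_t$ send each client to its center in $\mathcal C_t$, and let $F_t$ contain all centers used up to time $t$. Some of these may have no clients, which the definition allows. Summing geometric series gives $|F_t|=O(2^t\sqrt{\log r})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Leaving $p$ undecided in fair clustering costs a factor $\Theta(\sqrt{\log r})$, which can be paid in facilities, in portfolio size, or in a mixture of the two. Logarithmic size is forced only when the budget has almost no slack. Ordered and symmetric norms behave differently: at any constant slack and ratio, they need polynomially many solutions.

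Three questions remain. What is the right dependence on $\eps$ in Theorem~\ref{thm:slack}(b)? Which of the logarithmic factors in Theorem~\ref{thm:sym} are needed? For classical instances, can a portfolio of size $O_\eps(\sqrt{\log n})$ with $(1+\eps)k$ facilities be found in polynomial time, with a ratio independent of $\eps$?

\appendix

\section{Proof of Lemma \ref{lem:repair}}\label{app:repair}

We first strengthen the greedy additions of Lemma~\ref{lem:merge} to a local search.

\begin{lemma}\label{lem:local}
Let $\rho>0$ and $S\ne\emptyset$. At most $P(\rho)-A_S(\rho)$ additions, deletions or swaps of single points turn $S$ into a nonempty set $S'$ such that
\begin{enumerate}
\item[(i)] $d(j,S')\le3\rho_j$ for all $j\in X$;
\item[(ii)] $d(f,f')\ge\rho_f/21$ for distinct $f,f'\in S'$;
\item[(iii)] $\rho_f\le42\rho_j$ whenever $f$ is a point of $S'$ nearest to $j$.
\end{enumerate}
\end{lemma}

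\begin{proof}
Make such moves as long as one raises $A_S(\rho)$ by at least $1$. When no addition or deletion does, Lemma~\ref{lem:volume} gives (i) and (ii), since $e<3$ and $e^3<21$. For (iii), we may assume $j\notin S'$. Let $R=S'\setminus\{f\}$. If $R=\emptyset$, swapping $f$ for $j$ gains $\ln(\rho_f/\rho_j)$. Otherwise $d(f,R)\le d(f,j)+d(j,R)\le2d(j,R)$, so by Lemma~\ref{lem:volume} the swap gains at least $\ln(\rho_f/\rho_j)-2-\ln2$. The gain is below $1$, so $\rho_f<2e^3\rho_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repair}]
Let $F^*$ be optimal at $\theta$. Let $c(j)$ be a facility of $F^*$ nearest to $j$, and let $y=d_{F^*}$. Write $\sigma=\min\{\rho^a,\rho^b\}$ and $\tau=\max\{\rho^a,\rho^b\}$. Since $\lambda\in[\frac13,\frac23]$,
\begin{equation}\label{eq:square}
\text{each of }\rho^\theta_j/\sigma_j\text{ and }\tau_j/\rho^\theta_j\text{ is at most the square of the other.}
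\end{equation}

\emph{Construction.} Take $\rho=\rho^\theta+\eps y$, so that $N_\theta(\rho)\le(1+e\eps)e^{\chi(\theta)}$. Let $S$ attain $P(\rho)$. Then \eqref{eq:flat} gives
\begin{equation}\label{eq:few}
(1-\lambda)\loss_a(S)+\lambda\loss_b(S)+\sum_{f\in S}\ln\big(1+\eps y_f/\rho^\theta_f\big)\le\eta+e\eps K=O(\eps k).
\end{equation}
Apply Lemma~\ref{lem:local} to $S$ with $\rho^a$ and with $\rho^b$, obtaining $S^a$ and $S^b$. With $\xi=\eps^6/100$, define
\[
C=\{f\in S\cap S^a\cap S^b: y_f\le\rho^\theta_f/\eps\},\qquad D=\{f\in C:y_f\le\xi\tau_f\},\qquad E=(S^a\cup S^b)\setminus C.
\]
We move $c(f)$ to $f$ for each $f\in D$, and we also open $E$. That is, $F=(F^*\setminus c(D))\cup D\cup E$.

\emph{Size.} A point of $E$ was added or removed by one of the two local searches, or else contributes more than $\ln2$ to the sum in \eqref{eq:few}. Hence $|E|=O(\eps k)$. By (ii) for both $S^a$ and $S^b$,
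\begin{equation}\label{eq:sep}
d(f,f')\ge\max\{\tau_f,\tau_{f'}\}/21\quad\text{for distinct }f,f'\in C.
\end{equation}
For $f,f'\in D$ this exceeds $y_f+y_{f'}$, so $c$ is injective on $D$. Thus $|F|\le k+O(\eps k)$.

\emph{Distances at the endpoints.} Fix $j$, and by symmetry suppose $\sigma_j=\rho^a_j$. Let $f$ be a point of $S^a$ nearest to $j$. Then $d(j,f)\le3\sigma_j$ and $\sigma_f\le42\sigma_j$. If $f\in D\cup E$, we are done. Otherwise $f\in C\setminus D$, so $\xi\tau_f<y_f\le\rho^\theta_f/\eps$. By \eqref{eq:square}, $\rho^\theta_f\le(\eps\xi)^{-2}\sigma_f$, and so $y_f\le\eps^{-3}\xi^{-2}\sigma_f$.

Either $c(f)\in F$, or $c(f)=c(f')$ for some $f'\in D$. In the second case, \eqref{eq:sep} gives $d(f,f')\le y_f+\xi\tau_{f'}\le y_f+21\xi\,d(f,f')$. In both cases $d(f,F)\le2y_f$. Therefore $d(j,F)\le\Lambda\sigma_j$ with $\Lambda=3+84\eps^{-3}\xi^{-2}$.

\emph{Cost at $\theta$.} We claim that
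\begin{equation}\label{eq:pointwise}
d(j,F)\le(1+\eps)y_j+3\eps^2\rho^\theta_j\quad\text{for every }j.
\end{equation}
This suffices, because $N_\theta(\rho^\theta)=O(\OPT(\theta)/\eps)$ by Lemma~\ref{lem:level}. The claim is clear if $c(j)\in F$. Otherwise $c(j)=c(f)$ for some $f\in D$, and $d(j,f)\le y_j+\xi\tau_f$. By symmetry suppose $\tau_f=\rho^b_f$.

\textbf{Case I}: some $f'\in S^b$ is closer to $j$ than $f$ is. By (ii), $\tau_f\le21d(f,f')\le42d(j,f)$. Hence $d(j,f)\le y_j/(1-42\xi)\le(1+\eps)y_j$.

\textbf{Case II}: $f$ is a point of $S^b$ nearest to $j$, and $\tau_j\le\eps^{-4}\rho^\theta_j$. By (iii), $\xi\tau_f\le42\xi\tau_j\le\eps^2\rho^\theta_j$.

\textbf{Case III}: $f$ is a point of $S^b$ nearest to $j$, and $\tau_j>\eps^{-4}\rho^\theta_j$. By \eqref{eq:square}, $\sigma_j<\eps^2\rho^\theta_j$. By (i), some point of $S^a\cup S^b$ is within $3\sigma_j$ of $j$. If it lies in $E$, it is open. Otherwise it lies in $C\subseteq S^b$, and the open facility $f$ is at least as close to $j$.

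In each case \eqref{eq:pointwise} holds.
\end{proof}

\section{Polynomial-Time Versions}\label{app:poly}

The standard relaxation has variables $0\le x_{ij}\le y_i$ with $\sum_ix_{ij}\ge1$, and fractional distances $z_j=\sum_ix_{ij}d(i,j)$. Budgets on $y$ and norm bounds on $\mu(z)$ are convex constraints, so the programs below can be solved to any constant relative accuracy in polynomial time. We use filtering \cite{LV92,STA97} in the form proved in \cite[Appendix A]{GMS23}.

\begin{fact}\label{fact:round}
For any opening costs $c$ and $\gamma\in(0,1)$, a fractional solution can be rounded in polynomial time to a set $F$ with $c(F)\le\frac1\gamma\sum_ic_iy_i$ and $d_F\le\frac3{1-\gamma}z$.
\end{fact}

With unit costs and $\gamma=1/(1+\eps)$, this loses $1+\eps$ in the number of facilities and at most $6/\eps$ in each distance.

\textbf{Theorem \ref{thm:single}.} Let $M=\lceil L\rceil$. Solve and round the relaxation at each $\theta=i/M$, and let $\mathcal F$ be the resulting family. By \eqref{eq:slope}, $\min_{F\in\mathcal F}N_\theta(F)=O(\OPT(\theta)/\eps)$ for all $\theta$. Run the proof of \eqref{eq:pairs} with this minimum in place of $\OPT$. This gives $(1+\eps)\beta k$ facilities with ratio $O(r^{1/(2\beta^2)}/\eps)$. For classical instances, we can build $\mathcal F$ with the constant-factor algorithm of \cite{CS19}, which opens $k$ facilities. This gives $\beta k$ facilities with ratio $O(n^{1/(2\beta^2)})$.

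\textbf{Theorem \ref{thm:slack}.} Let $U(\theta)\le\OPT(\theta)$ be the value of the relaxation with budget $k$. By Fact~\ref{fact:round}, the optimum with budget $k'=\lfloor(1+\eps)k\rfloor$ is at most $6U(\theta)/\eps$. Apply Section~\ref{sec:flat} with budget $k'$ and $T=1$. It covers $[0,1]$ by $O(\sqrt{L/\eps})$ intervals, each with one set of at most $(1+\eps)^2k$ facilities and cost at most $4000U(\theta)/\eps^2$ throughout.

Now scan the grid $\{i/M\}$ from the left. Repeatedly take the longest run of grid points on which one fractional solution meets these two bounds. This greedy rule uses no more runs than there are intervals. Round the solution for each run, and extend it to points off the grid by \eqref{eq:slope}. After rescaling $\eps$, we have a $(1+\eps,O(\eps^{-3}))$-approximate portfolio of size $O(\sqrt{L/\eps})$.

\textbf{Theorem \ref{thm:sym}.} We use the notation of Lemma~\ref{lem:root}, where $4^m$ is polynomial in $r$. Consider the $2^m$ sequences $h$ with $h(0)=0$ and increments in $\{0,1\}$. For each, minimize the norm $\max_ia^{-h(i)}\Top_{a^i}$ over the relaxation under the relevant budget, and round with $\gamma=1/4$. Every feasible vector $v$ then has an output $u\preceq4\alpha v$, namely the one for $h=h_v-h_v(0)$. Apply Lemma~\ref{lem:root} to the outputs. Its greedy step takes polynomial time, since dynamic programming over $\mathcal H$ enumerates the minima of $\beta$ profiles. For facility location, Fact~\ref{fact:round} also estimates $Z$ within a factor $4$. Running both stages with $\sqrt\alpha$ in place of $\alpha$ gives the stated sizes, with a constant-factor loss in $\alpha$ and $\beta$.

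\end{document}
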